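\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Exterior Robin eigenvalues and quasiconformal maps]{Robin eigenvalues outside a planar obstacle and quasiconformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krej\v{c}i\v{r}\'{\i}k and Lotoreichik conjectured that the disk maximizes the second eigenvalue of the attractive Robin Laplacian outside a simply connected planar obstacle of given area or given perimeter. We disprove the perimeter version. We prove the area version for all convex obstacles, and show that in this class the disk also maximizes every partial sum of Robin eigenvalues and of exterior Steklov eigenvalues. The proof uses an area preserving quasiconformal map that uniformizes the angle on each parallel curve. For nonconvex obstacles we obtain the area version only when the perimeter is at least three times that of the disk.
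\end{abstract}

\maketitle

\section{\bf Introduction and Results}

An attractive boundary condition on an obstacle traps waves that would otherwise escape to infinity. By an \emph{obstacle} we mean the closure $S$ of a bounded Lipschitz Jordan domain in the plane. Write $A$ for its area, $L$ for its perimeter, $\Sigma=\partial S$ and $\Omega=\R^2\setminus S$. Given $\alpha>0$, the exterior Robin problem is
\[
\begin{cases}
-\Delta u=\lambda u & \text{in }\Omega,\\
\partial u/\partial n=\alpha u & \text{on }\Sigma,
\end{cases}
\]
where $n$ points out of $\Omega$. The essential spectrum is $[0,\infty)$. For $k\ge0$ put
\[
\E_k[u]=\int_\Omega\big(|\nabla u|^2+k^2|u|^2\big)\,dA .
\]
We define $\lambda_1\le\lambda_2\le\dots\le0$ and $\sigma_1\le\sigma_2\le\cdots$ to be the min-max values of
\[
\frac{\E_0[u]-\alpha\int_\Sigma|u|^2\,ds}{\int_\Omega|u|^2\,dA}
\qquad\text{and}\qquad
\frac{\E_k[u]}{\int_\Sigma|u|^2\,ds},
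\]
respectively, over complex valued $u\in H^1(\Omega)$. (In the second quotient with $k=0$, all $u\in H^1_{loc}(\overline\Omega)$ with $\nabla u\in L^2$ are admitted.) Thus the $\lambda_j=\lambda_j(S,\alpha)$ are the negative Robin eigenvalues, followed by zeros once these run out. The $\sigma_j=\sigma_j(S,k)$ are the exterior Steklov eigenvalues of $-\Delta+k^2$. For $k>0$ the two sequences are linked by
\begin{equation}\label{eq:dual}
\lambda_j(S,\alpha)<-k^2\quad\Longleftrightarrow\quad\sigma_j(S,k)<\alpha ,
\end{equation}
since both sides say that $\E_k[u]-\alpha\int_\Sigma|u|^2\,ds$ is negative definite on some $j$-dimensional space.

Krej\v{c}i\v{r}\'{\i}k and Lotoreichik proved that the disk maximizes $\lambda_1$ when either $A$ or $L$ is prescribed \cite{KL18,KL20}. The next question is:
\begin{center}
\emph{does the disk also maximize $\lambda_2$?}
\end{center}
They conjectured in \cite{KL24} that it does, under both constraints. We show that the two constraints behave differently. With the perimeter fixed the conjecture is false. With the area fixed it holds for every convex obstacle, and so do the corresponding inequalities for all eigenvalue sums.

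Our method comes from the work of Girouard, Laugesen and Siudeja \cite{GLS} on Steklov eigenvalues of bounded domains. They transplant the eigenfunctions of the disk by a quasiconformal map, and adjust the angular variable until the boundary measure becomes uniform. This \emph{angular uniformization} keeps the trial functions orthogonal, at the price of a distortion factor $g\ge1$ in the final estimate. We uniformize the angle on all parallel curves of the obstacle simultaneously. The mean distortion of the resulting map is controlled by the isoperimetric deficit, and the excess perimeter pays for it in full. Hence no distortion factor remains in our inequalities.

\subsection*{Spectrum of the disk}
Let $B_R$ be the closed disk of radius $R$ centered at the origin. Outside $B_1$ the Steklov eigenfunctions are $G_m(|x|-1)e^{im\arg x}$, $m\in\mathbb Z$, where
\[
G_m(t)=\frac{K_{|m|}\big(k(1+t)\big)}{K_{|m|}(k)}\quad(k>0),\qquad
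G_m(t)=(1+t)^{-|m|}\quad(k=0),
\]
and $K_m$ is the modified Bessel function. The eigenvalue $\omega_m(k)=-G_m'(0)$ increases with $|m|$. It also increases with $k$, from $\omega_m(0)=|m|$ to infinity. Therefore
\[
\sigma_j(B_R,k)=R^{-1}\omega_{\lfloor j/2\rfloor}(kR).
\]
The Robin problem outside $B_1$ has one negative eigenvalue $-k^2$ for each integer $m$ with $|m|<\alpha$, determined by $\omega_m(k)=\alpha$.

\subsection*{Convex obstacles, and the main results}
Suppose $S$ is convex, and put $\ell=L/2\pi$. Regard the arclength $s$ on $\Sigma$ as a nondecreasing function of the angle $\theta$ of the normal pointing out of $S$. Then
\[
y=s-\ell\theta
\]
is periodic. Choose the starting point of $s$ so that $\int_0^{2\pi}y\,d\theta=0$, and define
\begin{equation}\label{eq:Y}
Y=\frac1{2\pi}\int_0^{2\pi}y^2\,d\theta,\qquad R_*=\sqrt{\ell^2-Y}.
\end{equation}

\begin{lemma}\label{le:radius}
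One has $\sqrt{A/\pi}\le R_*\le\ell$. Equality in either place forces $S$ to be a disk.
\end{lemma}

In particular, the next two theorems apply to the disk with the same area as $S$.

\begin{theorem}[Second eigenvalue]\label{th:second}
Let $S$ be a convex obstacle and $0<R\le R_*$. Then
\[
\lambda_2(S,\alpha)\le\lambda_2(B_R,\alpha),\qquad\alpha>0 .
\]
When $\alpha>1/R$, equality holds only if $S$ is a disk of radius $R$.
\end{theorem}

For $\alpha\le1/R$ the right side is $0$, and the inequality is trivial.

\begin{theorem}[Eigenvalue sums]\label{th:sums}
Let $S$ be a convex obstacle and $0<R\le R_*$. For all $n\ge1$, $\alpha>0$ and $k\ge0$,
\[
\sum_{j=1}^n\lambda_j(S,\alpha)\le\sum_{j=1}^n\lambda_j(B_R,\alpha),
\qquad
\sum_{j=1}^n\sigma_j(S,k)\le\sum_{j=1}^n\sigma_j(B_R,k).
\]
Apart from the trivial identity $\sigma_1(S,0)=0$, equality holds only if $S$ is a disk of radius $R$.
\end{theorem}

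\begin{corollary}\label{co:traces}
Among convex obstacles of given area, the disk minimizes the Riesz means and the heat trace
\[
\sum_{j\ge1}\big(E-\lambda_j(S,\alpha)\big)_+^{\gamma}
\qquad\text{and}\qquad
\sum_{j\ge1}e^{-t\sigma_j(S,k)},
\]
for all $\alpha>0$, $E\le0$, $\gamma\ge1$, $k\ge0$ and $t>0$.
\end{corollary}

\subsection*{Nonconvex obstacles}
The perimeter version of the conjecture fails, even among starlike obstacles.

\begin{theorem}[Perimeter constraint]\label{th:false}
For each $\alpha>0$ there is a smooth starlike obstacle $S$ such that $\lambda_2(S,\alpha)>\lambda_2(B_R,\alpha)$, where $R=L/2\pi$.
\end{theorem}

The area version does hold for obstacles that are far from round.

\begin{proposition}\label{pr:far}
Every smooth obstacle satisfies $\sigma_2(S,k)\le k+3\pi/L$ for $k>0$. If $A=\pi R^2$ and $L\ge6\pi R$, then $\lambda_2(S,\alpha)\le\lambda_2(B_R,\alpha)$ for all $\alpha>0$.
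\end{proposition}

\section{\bf Related work, and comparison with the Krej\v{c}i\v{r}\'{\i}k--Lotoreichik result}

\subsection*{Prior work}
The estimates on $\lambda_1$ in \cite{KL18,KL20} use functions of the distance to the obstacle, a method going back to Payne and Weinberger \cite{PW}. For $\lambda_2$, Exner and Lotoreichik \cite{EL} proved the comparison with $B_R$ for convex obstacles with curvature $\kappa\le1/R$. Krej\v{c}i\v{r}\'{\i}k and Lotoreichik \cite{KL24} proved it for convex obstacles with the same elastic energy $\int_\Sigma\kappa^2\,ds$ as $B_R$. They also proved a monotonicity result for centrally symmetric, strictly starlike obstacles. We know of no earlier sharp bound on $\lambda_2$ at fixed area that covers all convex obstacles and all $\alpha$, and of none for the sums in Theorem~\ref{th:sums}.

When $k=0$, an inversion turns the exterior Steklov problem into a weighted problem on a bounded domain. Weinstock's theorem \cite{W} then gives $\sigma_2(S,0)\le2\pi/L$; see \cite{BGGLP} for the exterior theory. Theorem~\ref{th:false} shows that the analogous comparison with the disk breaks down for small $k>0$. Its proof imitates a boundary weight by rapid oscillations, as Bucur and Nahon \cite{BN} did to show the instability of Weinstock's inequality.

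For the interior Robin problem we refer to the survey \cite{K26}, to Zhao \cite{Z26} for the first eigenvalue at fixed perimeter, and to Freitas and Laugesen \cite{FL} for the second eigenvalue.

\subsection*{Comparison with the elastic energy bound}
Suppose $S$ is convex and $\int_\Sigma\kappa^2\,ds=2\pi/R$. Gage's inequality \cite{G} and the isoperimetric inequality give
\[
\frac{2\pi}R\ge\frac{\pi L}A\ge\frac{2\pi}{\sqrt{A/\pi}},
\]
and so $R\le\sqrt{A/\pi}$. Thus Theorem~\ref{th:second} contains the elastic energy result of \cite{KL24}. It also applies to obstacles with corners, whose elastic energy is infinite.

\subsection*{How the methods differ}
A trial function for $\lambda_2$ needs a phase that winds once around the obstacle. The normal angle $\theta$ is one candidate, but differentiating it produces $\kappa^2$. Normalized arclength, used on the boundary by Hersch, Payne and Schiffer \cite{HPS} and in \cite{GLS}, has constant derivative instead. Our phase is normalized arclength on each parallel curve. It equals $s/\ell$ on $\Sigma$ and tends to $\theta$ at infinity, and the cost of this transition is measured by $Y$. The complex dilatation of our map is not purely angular, as it is in \cite{GLS}, but the mean square of the shear on each curve is explicit.

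\section{\bf Open problems}

We have not proved the area version of the conjecture in full. By Theorem~\ref{th:second} and Proposition~\ref{pr:far}, a smooth counterexample would have to be nonconvex and satisfy $L^2<36\pi A$. Our map does not extend to that class, because the normals of a nonconvex obstacle cross.

The obstacles in Theorem~\ref{th:false} are not convex. So we ask: can $R_*$ be replaced by $\ell$ in Theorem~\ref{th:second}?

\section{\bf Angular uniformization of the parallel curves --- Proof of Theorem~\ref{th:sums}}

Throughout this section and the next, $S$ is convex.

\begin{proof}[Proof of Lemma~\ref{le:radius}]
Following Hurwitz \cite{H}, expand the support function as $h=\sum h_me^{im\theta}$. Recall that $ds=(h+h'')\,d\theta$ in the sense of distributions, that $h_0=\ell$, and that $A=\frac12\int_0^{2\pi}(h^2-h'^2)\,d\theta$. The $m$-th Fourier coefficient of $y$ is therefore $(1-m^2)h_m/(im)$ for $m\neq0$. In particular
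\begin{equation}\label{eq:closing}
\int_0^{2\pi}y\,e^{i\theta}\,d\theta=0 .
\end{equation}
By Parseval's identity,
\[
Y=\sum_{|m|\ge2}\frac{(m^2-1)^2}{m^2}|h_m|^2
\le\sum_{|m|\ge2}(m^2-1)|h_m|^2=\ell^2-\frac A\pi .
\]
If equality holds here, or if $Y=0$, then $h_m=0$ for $|m|\ge2$, and $S$ is a disk.
\end{proof}

Next we construct the map. To accommodate corners and flat pieces, we use as parameter the arclength $\tau$ on the curve at distance $1$ from $S$. A point of that curve has the form $\gamma(\tau)+e^{i\theta(\tau)}$, with $\gamma(\tau)$ its nearest point in $S$. The functions $s(\tau)$ and $\theta(\tau)$ are Lipschitz and nondecreasing, with $s'+\theta'=1$ and $\gamma'=is'e^{i\theta}$. Every point of $\Omega$ is uniquely of the form
\[
x=\gamma(\tau)+te^{i\theta(\tau)},\qquad t>0,
\]
where $t$ is the distance from $x$ to $S$. These coordinates are locally bi-Lipschitz and orthogonal, with $|x_t|=1$ and $|x_\tau|=s'+t\theta'$. Define
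\begin{equation}\label{eq:map}
r=\ell+t,\qquad\Theta=\frac{s+t\theta}{r}=\theta+\frac yr .
\end{equation}

\begin{lemma}\label{le:map}
The map $x\mapsto re^{i\Theta}$ is an area preserving quasiconformal homeomorphism of $\Omega$ onto the exterior of $B_\ell$. It extends continuously to $\Sigma$, where $\Theta=s/\ell$. Almost everywhere,
\begin{equation}\label{eq:grad}
\nabla r=e^{i\theta},\qquad
\nabla\Theta=-\frac y{r^2}\,e^{i\theta}+\frac1r\,ie^{i\theta}.
\end{equation}
On each parallel curve $t=\mathrm{const}$ one has $\frac1{2\pi}\oint y^2\,d\Theta=Y$.
\end{lemma}

\begin{proof}
The arclength on the parallel curve is $s+t\theta=r\Theta$, and its total length is $2\pi r$. So the curve is mapped isometrically onto the circle of radius $r$, and the tangential derivative of $\Theta$ equals $1/r$. Differentiating \eqref{eq:map} at fixed $\tau$ gives $\Theta_t=-y/r^2$, which proves \eqref{eq:grad}. In orthonormal frames the derivative of the map is thus the shear
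\[
\begin{pmatrix}1&0\\-y/r&1\end{pmatrix},
\]
which is bounded and has determinant $1$. The boundary values follow by putting $t=0$ in \eqref{eq:map}. Finally, $d\Theta=d\theta+dy/r$ on a parallel curve, and $\oint y^2\,dy=0$.
\end{proof}

By rescaling, we assume from now on that $R=1$. The hypothesis $R\le R_*$ becomes
\begin{equation}\label{eq:hyp}
Y\le\ell^2-1 .
\end{equation}
Put $\delta=\ell-1\ge0$ and $\rho=1+t$, so that $r=\rho+\delta$. If $\delta=0$ then $Y=0$ and $S$ is a unit disk. Our trial functions are
\[
u_m=G_m(t)\,e^{im\Theta}.
\]
They are Lipschitz, and $|u_m|=1$ on $\Sigma$.

\begin{lemma}\label{le:energy}
Let $m\in\mathbb Z$ and $k\ge0$. Then
\[
\frac1{2\pi}\E_k[u_m]\le\ell\,\omega_m(k)-\delta J_m,
\qquad\text{where}\quad J_m=\int_0^\infty\frac{|G_mG_m'|}{\rho}\,dt .
\]
Here $J_m>0$ unless $m=k=0$.
\end{lemma}

\begin{proof}
Write $G=G_m$. By \eqref{eq:grad},
\[
|\nabla u_m|^2=G'^2+m^2G^2\Big(\frac1{r^2}+\frac{y^2}{r^4}\Big).
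\]
There is no mixed term, because using $e^{im\Theta}$ amounts to averaging a real eigenfunction over rotations. Integrating with $dA=r\,dt\,d\Theta$ and using Lemma~\ref{le:map}, we get
\begin{equation}\label{eq:exact}
\frac1{2\pi}\E_k[u_m]=\int_0^\infty\Big[G'^2+k^2G^2+m^2G^2\Big(\frac1{r^2}+\frac Y{r^4}\Big)\Big]r\,dt .
\end{equation}
Now $r^2-\rho^2=\delta(r+\rho)\ge\ell^2-1\ge Y$ by \eqref{eq:hyp}, and $r\ge\rho$. Hence
\[
\frac1{\rho^2}-\frac1{r^2}=\frac{r^2-\rho^2}{r^2\rho^2}\ge\frac Y{r^4}.
\]
The bracket in \eqref{eq:exact} is therefore at most the energy density for the disk,
\[
D=G'^2+\Big(k^2+\frac{m^2}{\rho^2}\Big)G^2=(GG')'+\frac{GG'}\rho ,
\]
where the second expression comes from Bessel's equation. Integration by parts, with $G(0)=1$ and $GG'\le0$, gives
\[
\int_0^\infty\rho D\,dt=\omega_m(k),\qquad
\int_0^\infty tD\,dt=\int_0^\infty\Big(\frac t\rho-1\Big)GG'\,dt=J_m .
\]
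Since $r=\ell\rho-\delta t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sums}]
We use Poincar\'e's principle: the sum of the first $n$ min-max values is at most the sum of the Rayleigh quotients of any $n$ functions that are orthogonal with respect to the denominator. List the integers as $m_1,m_2,m_3,\dots=0,1,-1,2,-2,\dots$.

On $\Sigma$ we have $ds=\ell\,d\Theta$. So the functions $u_{m_j}$ are orthogonal in $L^2(\Sigma)$, with squared norm $2\pi\ell$. Lemma~\ref{le:energy} yields
\[
\sum_{j=1}^n\sigma_j(S,k)\le\sum_{j=1}^n\sigma_j(B_1,k)-\frac\delta\ell\sum_{j=1}^nJ_{m_j}.
\]
This proves the Steklov inequality and its equality statement.

For the Robin inequality, suppose first that $\lambda_n(B_1,\alpha)<0$. For $j\le n$ write $\lambda_j(B_1,\alpha)=-k_j^2$, so that $\omega_{m_j}(k_j)=\alpha$, and build $u_{m_j}$ with the parameter $k_j$. These functions are orthogonal in $L^2(\Omega)$, because $dA=r\,dt\,d\Theta$ and the $m_j$ are distinct. By Lemma~\ref{le:energy},
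\[
\E_{k_j}[u_{m_j}]-\alpha\int_\Sigma|u_{m_j}|^2\,ds\le-2\pi\delta J_{m_j}.
\]
Hence the Robin quotient of $u_{m_j}$ is at most $-k_j^2$, and strictly smaller if $\delta>0$. Summing over $j$ gives the result. For larger $n$, the additional terms are zero for the disk and nonpositive for $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:traces}]
By Hardy--Littlewood--P\'olya majorization \cite[\S3.17]{HLP}, the inequalities of Theorem~\ref{th:sums} persist when a concave nondecreasing function is applied to each eigenvalue. Choose $\lambda\mapsto-(E-\lambda)_+^\gamma$ and $\sigma\mapsto-e^{-t\sigma}$, and let $n\to\infty$.
\end{proof}

\section{\bf The second eigenvalue --- Proof of Theorem~\ref{th:second}}

To estimate a single eigenvalue we must also control an off-diagonal term. The identity \eqref{eq:closing}, which reflects the fact that $\Sigma$ is a closed curve, makes this term quadratic in $y$.

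We keep the normalization $R=1$, and may assume $\alpha>1$ and $\delta>0$. Choose $k>0$ with $\omega_1(k)=\alpha$, so that $\lambda_2(B_1,\alpha)=-k^2$. Write $G=G_1$ and $J=J_1$, and set
\[
\Q[w]=\frac1{2\pi}\Big(\E_k[w]-\alpha\int_\Sigma|w|^2\,ds\Big).
\]
It suffices to show that $\Q$ is negative definite on the complex span of
\[
u=G(t)e^{i\Theta}\qquad\text{and}\qquad\phi=G(t).
\]

Lemma~\ref{le:energy} and formula \eqref{eq:exact} give the diagonal entries:
\begin{equation}\label{eq:diag}
\Q[u]\le-\delta J,\qquad
\Q[\phi]=\Q[u]-\int_0^\infty G^2\Big(\frac1r+\frac Y{r^3}\Big)dt<-\delta J .
\end{equation}

For the off-diagonal entry, \eqref{eq:grad} implies
\[
\nabla u\cdot\nabla\phi=\Big(G'^2-\frac{iy}{r^2}GG'\Big)e^{i\Theta}.
\]
Since $\oint e^{i\Theta}\,d\Theta=0$ on $\Sigma$ and on each parallel curve, only the term containing $y$ contributes:
\[
\Q(u,\phi)=-\frac i{2\pi}\int_0^\infty\frac{GG'}r\oint ye^{i\Theta}\,d\Theta\,dt .
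\]
Integrating by parts along the curve, and substituting $dy=r(d\Theta-d\theta)$, we find
\[
\oint ye^{i\Theta}\,d\Theta=i\oint e^{i\Theta}\,dy=-ir\int_0^{2\pi}e^{i\Theta}\,d\theta .
\]
Next, by \eqref{eq:map} and \eqref{eq:closing},
\[
\Big|\int_0^{2\pi}e^{i\Theta}\,d\theta\Big|
=\Big|\int_0^{2\pi}e^{i\theta}\Big(e^{iy/r}-1-\frac{iy}r\Big)d\theta\Big|
\le\frac1{2r^2}\int_0^{2\pi}y^2\,d\theta=\frac{\pi Y}{r^2}.
\]
We have $Y\le\delta(\ell+1)\le2\delta r$ by \eqref{eq:hyp}, and so $Y/(2r^2)\le\delta/\rho$. Therefore
\begin{equation}\label{e:off}
|\Q(u,\phi)|\le\int_0^\infty|GG'|\,\frac Y{2r^2}\,dt\le\delta J .
\end{equation}

By \eqref{eq:diag} and \eqref{e:off}, the Hermitian matrix of $\Q$ in the basis $u,\phi$ has negative diagonal entries and positive determinant. Hence it is negative definite, and $\lambda_2(S,\alpha)<-k^2$. \qed

\section{\bf Nonconvex obstacles --- Proofs of Theorem~\ref{th:false} and Proposition~\ref{pr:far}}

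The counterexample exploits the different behavior of the first two disk eigenvalues as $k\to0$. From the expansions of $K_0$ and $K_1$,
\begin{equation}\label{eq:small}
\omega_0(k)=\frac{kK_1(k)}{K_0(k)}\sim\frac1{\log(1/k)},\qquad
\omega_1(k)=1+\frac{kK_0(k)}{K_1(k)}=1+O\big(k^2\log(1/k)\big).
\end{equation}
A nonconstant boundary weight couples the two modes, and raises the second eigenvalue by a power of $\omega_0(k)$. This gain exceeds $\omega_1(k)-1$ when $k$ is small.

In this section $\theta$ is the polar angle. For $0<\e\le1/2$, let $\A$ be the operator on $L^2(d\theta/2\pi)$ that multiplies constants by $\e$, and multiplies $e^{im\theta}$ by $|m|$ when $m\ne0$.

\begin{lemma}\label{le:weight}
For all sufficiently small $\e$ there is a smooth weight $q>1/2$, with mean value $1$, such that the second eigenvalue of $\A v=\mu qv$ satisfies $\mu_2\ge1+\e^5/8$.
\end{lemma}

\begin{proof}
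For small $\eta>0$, let
\[
q=1+\eta\cos\theta+c\eta^2\cos2\theta,\qquad c=\frac1{2(1-\e)} .
\]
All error terms below are uniform for $\e\le1/2$. By the min-max principle, applied separately to even and odd functions, the eigenvalues are within a factor $1+O(\eta)$ of $\e,1,1,2,2,\dots$. In particular $\mu_2$ and $\mu_3$ equal $1+O(\eta)$, and one of them has an even eigenfunction and the other an odd one.

Let $\mu$ be either of them, and put $e=\sqrt2\cos\theta$ or $e=\sqrt2\sin\theta$ according to its parity. Let $\Pi$ be the orthogonal projection onto the functions of that parity which are orthogonal to $e$. On the range of $\Pi$ we have $|\A-1|\ge1/2$. So $T=\Pi(\A-\mu q)\Pi$ is invertible there, with $T^{-1}=(\A-1)^{-1}+O(\eta)$. Eliminating $\Pi v$ from the eigenvalue equation gives
\[
1-\mu\langle qe,e\rangle=\mu^2\big\langle T^{-1}\Pi(qe),\Pi(qe)\big\rangle .
\]
In the even case,
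\[
\langle qe,e\rangle=1+\frac{c\eta^2}2,\qquad\Pi(qe)=\frac\eta{\sqrt2}(1+\cos2\theta)+O(\eta^2),
\]
so the right side equals $(\frac14-c)\eta^2+O(\eta^3)$. In the odd case,
\[
\langle qe,e\rangle=1-\frac{c\eta^2}2,\qquad\Pi(qe)=\frac\eta{\sqrt2}\sin2\theta+O(\eta^2),
\]
so the right side equals $\frac14\eta^2+O(\eta^3)$. In both cases
\[
\mu=1+\Big(\frac c2-\frac14\Big)\eta^2+O(\eta^3)=1+\frac{\e\eta^2}{4(1-\e)}+O(\eta^3).
\]
Now take $\eta=\e^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:false}]
Let $k>0$ be small, put $\e=\omega_0(k)$, and take $q$ from Lemma~\ref{le:weight}. Set $p=2q>1$. Let $\sigma^*$ be the second min-max value of $\E_k[u]/\int_0^{2\pi}|u(e^{i\theta})|^2p\,d\theta$ on the exterior of $B_1$. Since $\omega_m(k)\ge|m|$, a function $u$ with boundary values $v$ satisfies $\E_k[u]\ge2\pi\langle\A v,v\rangle$. Hence $\sigma^*\ge\mu_2/2$. By \eqref{eq:small}, we may fix $k$ so small that
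\begin{equation}\label{eq:strict}
\sigma^*\ge\frac12\Big(1+\frac{\e^5}8\Big)>\frac12\,\omega_1(2k)=\sigma_2(B_2,k).
\end{equation}

We now realize the weight $p$ geometrically. Define a smooth periodic function $a>0$ by
\[
\frac1{2\pi}\int_0^{2\pi}\sqrt{1+a(\theta)^2\cos^2\tau}\,d\tau=p(\theta).
\]
For large $n$, let $S_n$ be the starlike obstacle with radius function
\[
R_n(\theta)=1+n^{-1}a(\theta)\sin n\theta .
\]
Its arclength density $p_n=\sqrt{R_n^2+R_n'^2}$ is uniformly bounded and converges weakly to $p$. So the perimeter $L_n$ of $S_n$ tends to $4\pi$. We claim that
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}\sigma_2(S_n,k)\ge\sigma^*.
\end{equation}

Pass to a subsequence along which $\sigma_2(S_n,k)$ tends to its lower limit $\sigma$, which we may assume is finite. Let $u_n^1,u_n^2$ be the first two Steklov eigenfunctions, orthonormal on $\partial S_n$. The maps $F_n(z)=R_n(\arg z)\,z$ take the exterior of $B_1$ onto the exterior of $S_n$. They are uniformly bi-Lipschitz, and converge locally uniformly to the identity. Thus, along a further subsequence, $u_n^i\circ F_n$ converges weakly in $H^1$ to some $u^i$. The traces converge strongly in $L^2$, and so $u^1,u^2$ have orthonormal traces in $L^2(p\,d\theta)$. The functions $u_n^i$ themselves converge to $u^i$ weakly in $H^1$ on compact subsets of the exterior of $B_1$. Lower semicontinuity on those subsets gives
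\[
\E_k[c_1u^1+c_2u^2]\le\sigma\big(|c_1|^2+|c_2|^2\big).
\]
Hence $\sigma^*\le\sigma$, which is \eqref{eq:lsc}.

By \eqref{eq:strict} and \eqref{eq:lsc}, for large $n$ we can choose $\alpha$ with
\[
\sigma_2(B_{L_n/2\pi},k)<\alpha<\sigma_2(S_n,k).
\]
Then \eqref{eq:dual} gives $\lambda_2(B_{L_n/2\pi},\alpha)<-k^2\le\lambda_2(S_n,\alpha)$. Rescaling produces an example for any prescribed $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:far}]
Let $u_1\ge0$ be the first Steklov eigenfunction. By the center of mass argument of Szeg\H{o} and Weinstock \cite{Sz,W}, there is a conformal map $\psi$ of $\Omega\cup\{\infty\}$ onto the unit disk with $\int_\Sigma\psi u_1\,ds=0$. Let $d$ be the distance to $S$, and $v=e^{-kd}$. Since $\psi$ is holomorphic,
\[
|\nabla(v\psi)|^2=|\psi|^2|\nabla v|^2+\tfrac12\operatorname{div}\big(v^2\nabla|\psi|^2\big).
\]
The divergence term integrates to $\int_\Sigma|\psi'|\,ds=2\pi$. By Sz.-Nagy's inequality \cite{N}, the set $\{0<d<t\}$ has area at most $Lt+\pi t^2$. Therefore
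\[
\E_k[v\psi]\le2\pi+2k^2\int_\Omega e^{-2kd}\,dA
\le2\pi+4k^3\int_0^\infty e^{-2kt}(Lt+\pi t^2)\,dt=kL+3\pi .
\]
As $|v\psi|=1$ on $\Sigma$, we conclude that $\sigma_2(S,k)\le k+3\pi/L$.

For the disk, the function $w=\sqrt{1+t}\,G_1$ solves $w''=\big(k^2+\tfrac34(1+t)^{-2}\big)w$ with $w(0)=1$. Hence
\[
\omega_1(k)-\frac12=-w'(0)>\int_0^\infty(w'^2+k^2w^2)\,dt\ge k .
\]
If $L\ge6\pi R$, it follows that $\sigma_2(S,k)\le k+1/(2R)<\sigma_2(B_R,k)$ for all $k>0$. When $\lambda_2(B_R,\alpha)=-k^2<0$ we have $\sigma_2(B_R,k)=\alpha$, and \eqref{eq:dual} completes the proof. When $\lambda_2(B_R,\alpha)=0$ there is nothing to prove.
\end{proof}

\section{\bf Examples}

How much does the radius $R_*$ improve on the radius of the disk with equal area? For the regular $N$-gon, $y$ is a sawtooth function with slope $-\ell$ and period $2\pi/N$. Thus
\[
\frac{R_*}\ell=\sqrt{1-\frac{\pi^2}{3N^2}},\qquad
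\frac{\sqrt{A/\pi}}\ell=\sqrt{\frac\pi N\cot\frac\pi N}.
\]
Setting $N=2$ gives the limiting values for rectangles that degenerate to a segment.

\begin{center}
\begin{tabular}{lcccc}
\toprule
 & segment & triangle & square & hexagon\\
\midrule
$R_*/\ell$ & 0.4213 & 0.7965 & 0.8913 & 0.9532\\
$\sqrt{A/\pi}\,/\ell$ & 0 & 0.7776 & 0.8862 & 0.9523\\
\bottomrule
\end{tabular}
\end{center}

\noindent The two radii nearly agree for regular polygons. For thin rectangles of fixed perimeter the equal-area disk shrinks to a point, while the comparison disk $B_{R_*}$ keeps a definite size.

\end{document}
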